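# An exact law relating the Gauss map to Lyapunov exponents of two interacting particles in a box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quantitative relation between the Gauss map and the Lyapunov exponents (LEs) of two particles with Yukawa repulsion in a one-dimensional box. Let $\varepsilon$ be the scaled energy above the ground state, and let the frequency ratio $\omega$ have a bounded continued fraction. For every mass ratio and all small $\varepsilon$, the torus of frequency ratio $\omega$ is replaced by a uniformly hyperbolic Cantor set. Its LE $\lambda$ is exponentially small in $1/\varepsilon$, and we determine the exact rate. If $\omega$ is a periodic point of the Gauss map with LE $\lambda^G$, then $\varepsilon\ln(1/\lambda)\to\pi^2\lambda^G/(24S)$, where $S$ is an explicit arithmetic constant. For the golden mean the limit is $5\sqrt5\,\lambda^G/16$.

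## 1. Introduction

Two particles in a box with a screened Coulomb force are one of the simplest systems in which interaction produces chaos [2,3]. Manchein and Beims [1] observed numerically that the mean LE of this system, as a function of the mass ratio $\gamma=m_2/m_1$, resembles the LEs of the periodic orbits of the Gauss map. Their comparison is qualitative. Here we prove an exact relation between the two kinds of exponent. It holds at low energy, on the invariant sets of prescribed frequency ratio.

At low energy the system is nearly integrable. For nearly integrable impact systems with one wall, Kolmogorov–Arnold–Moser (KAM) theory applies [4]. With two walls, simultaneous collisions make the second derivative of the return map jump. This is below the smoothness needed in Herman's invariant curve theorem [5], and it is the borderline case of the resonance overlap estimates discussed in [6]. The singularity is weaker than the jumps of the first derivative studied in [7,8].

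The invariant sets in question are the Aubry–Mather sets. They are known to be hyperbolic at large coupling [9], and Arnaud [10] characterized the vanishing of their LEs geometrically. Recent examples of Wang [11] show that for $C^1$ twist maps such a set can be a Cantor set with zero LEs, or have a positive LE without being uniformly hyperbolic. Destruction of a torus therefore does not determine its LE. We know of no earlier asymptotic formula for a positive LE of an irrational Aubry–Mather set in the integrable limit of a $C^1$ twist map.

Several of our tools have precedents. Riccati inequalities for positive Jacobi fields go back to Hopf [12]. Schwarzian derivatives and cross-ratios are standard for invariant curves and circle maps [5,13]. Wang [11] compares the Jacobi forms of two orbits by the trapezoidal rule. The qualitative link between broken tori and pinning under a constant force is in [14].

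Section 2 reduces the model to a twist map. Section 3 collects the required properties of the Gauss map. Section 4 states and proves the result, and Section 5 gives the conclusions.

## 2. Two particles in a 1D box at low energy

Let $L$ be the length of the box, and let $z_1,z_2\ge0$ be the distances of the particles from the left and right walls. Wall collisions are elastic, and
$$H=\frac{p_1^2}{2m_1}+\frac{p_2^2}{2m_2}+V(L-z_1-z_2),\qquad V(r)=V_0\frac{e^{-\alpha r}}r,\quad V_0>0,\ \alpha\ge0 .$$
On the level $H=V(L)+E$ we put
$$\varepsilon=\frac{E\,V''(L)}{V'(L)^2}=\frac{ELe^{\alpha L}(2+2\alpha L+\alpha^2L^2)}{V_0(1+\alpha L)^2}.\tag1$$
Take $E$, $E/|V'(L)|$ and $m_1$ as units of energy, length and mass. The potential becomes $z+\varepsilon z^2/2+O(\varepsilon^2z^3)$, with $z=z_1+z_2$.

At $\varepsilon=0$ the particles bounce independently, with energies $e_1+e_2=1$ and periods $T_i=2\sqrt{2m_ie_i}$. Let $t,x$ be their phases modulo 1 and $I_1,I_2$ the conjugate actions, so that $dI_i/de_i=T_i$. Then
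$$z_1=4e_1\chi(t),\qquad z_2=4e_2\chi(x),\qquad \chi(t)=\{t\}(1-\{t\}),$$
where $\{\cdot\}$ is the fractional part. The frequency ratio is $T_1/T_2=\sqrt{e_1/(\gamma e_2)}$. We study the return map to the wall collisions of particle 1. A *cell* is a closed unit square with integer vertices.

**Proposition 1.** *Fix $\omega\in(0,1)$ and put $\mu=32\varepsilon$. For small $\varepsilon$, near the frequency ratio $\omega$ and after a $C^1$ change of momentum, the return map has a generating function $h(x,x')=h_0(v)+\mu f(x,x')$, $v=x'-x$, with the following properties.*

*(H1) $h\in C^2$ and $h(x+1,x'+1)=h(x,x')=h(-x',-x)$. The function $h_0$ is smooth, $\frac12\le h_0''\le2$ and $h_0''(\omega)=1$. On each cell, the derivatives of $f$ up to order five are bounded uniformly in $\mu$.*

*(H2) Let $\partial=\partial_x+\partial_{x'}$. Up to errors $O(|v-\omega|+\mu)$, we have $\partial^4f=-1$ in the cells, and $f_{111}$, $f_{222}$ jump by $\frac12$ when $x$, respectively $x'$, increases through an integer.*

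*Proof.* Solve the energy equation for $I_1=K(p,x,t)$, with $p=-I_2$, and use $t$ as time. Then $K=K_0(p)-\varepsilon T_1z^2/2+O(\varepsilon^2)$. The Legendre transform $h_0$ of $K_0$ satisfies $h_0'=-I_2$. Since $e_2=1/(1+\gamma v^2)$, we get $h_0''=2T_1e_1e_2/v^2>0$.

For endpoints in one cell, the map is a fixed composition of smooth flows with transversal switching. So $h$ is smooth on each cell, jointly with $\varepsilon$. A collision of particle 2 contributes to the derivative of the map a shear proportional to the jump of $\partial_xK$. Such a collision enters or leaves $0\le t\le1$ only at $z=0$, where this jump vanishes because the coupling is $O(z^2)$. Hence $h\in C^2$. The reflection symmetry is time reversal.

The coefficient of $\varepsilon$ in $h$ is
$$8T_1\int_0^1\big(e_1\chi(t)+e_2\chi(x+tv)\big)^2dt .$$
Its mixed term is $8v^2h_0''\,\Phi$, with $\Phi=\int_0^1\chi(t)\chi(x+tv)\,dt$. From $\chi''=-2+2\sum_n\delta_n$ we obtain
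$$\partial^2\Phi=-\frac13+\frac2v\sum_{x<n<x'}\chi\Big(\frac{n-x}v\Big).$$
Thus $\partial^3\Phi$ jumps by $2/v^2$ across each side of a cell, and $\partial^4\Phi=-4v^{-3}(v-\{x'\}+\{x\})$ inside. The $e_1^2$ term depends only on $v$. The $e_2^2$ term is a function of $v$ times $\int_x^{x'}\chi^2$, and $\chi^2\in C^2$.

At $v=\omega$, the nonconstant part of the fourth derivative is therefore removed by adding $\sigma(x')-\sigma(x)$, with $\sigma$ an odd periodic piecewise polynomial of class $C^3$. Dividing by $h_0''(\omega)$ gives (H2). Finally, extend $h_0$ and cut off $f$ outside a fixed neighbourhood of $v=\omega$. ∎

The orbits studied below stay in that neighbourhood, so they are orbits of the physical system.

## 3. The Gauss map

The Gauss map $G(\omega)=\{1/\omega\}$ shifts the continued fraction $\omega=[n_1,n_2,\dots]$. A point of minimal period $r$ has the LE
$$\lambda^G=-\frac2r\sum_{i=0}^{r-1}\ln G^i(\omega),$$
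and the denominators of its convergents satisfy $\ln q_n=n\lambda^G/2+O(1)$.

From now on $\omega\in(0,1)$ is a fixed irrational with bounded $n_i$. These numbers have Lebesgue measure zero and include all periodic points of $G$. The letters $c,C$ denote positive constants independent of $\mu$.

The points $j\omega$, $0\le j<n$, cut the circle into arcs of length $\asymp1/n$. For an arc $U$,
$$\#\{0\le j<n:\ t+j\omega\in U\}=n|U|+O\big(1+\sqrt{n|U|}\big).\tag2$$
This follows from the Denjoy–Koksma inequality on blocks of length $q_i\asymp\sqrt{n/|U|}$. Hence, for periodic $F\ge0$, $A,R\ge1$ and $n\le A/\delta$,
$$\frac1{R\delta}\int_0^{R\delta}\sum_{j<n}F(t+r+j\omega)\,dr=\Big(n+\frac{O(\sqrt{A/R})}\delta\Big)\int_0^1F .\tag3$$

The sum that governs the physical LE is
$$Z(K)=\sum_{1\le k\le K}\frac1{k^2\sin^2\pi k\omega}.$$
The spacing of the points $k\omega$, and the terms $k=q_n$, give respectively
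$$Z(2K)-Z(K)\le C,\qquad Z(AK)-Z(K)\ge c\ln A-C.\tag4$$

For periodic $\omega$, $Z(K)$ is a constant times $\ln K$, up to $O(1)$ [15,16]. We write this as
$$Z(K)=\frac{2S}{\lambda^G}\ln K+O(1),\qquad S=\lim_{n\to\infty}\frac{Z(q_n)}n=\frac D{\pi^2r}\sum Q(p,k)^{-2}.\tag5$$
Here $Q$ is the primitive integral quadratic form with $Q(\omega,1)=0$, and $D$ is its discriminant. The sum runs over the nonzero numbers $p-k\omega$, $p,k\in\mathbb Z$, modulo sign and multiplication by the unit $e^{r\lambda^G/2}$. If $D$ is the discriminant of a field of class number one, this sum is the Dedekind zeta value $\zeta_D(2)=4\pi^4D^{-3/2}\zeta_D(-1)$.

## 4. Yukawa interaction, results and discussion

Let $M_\omega$ be the Aubry–Mather set, formed by the recurrent $h$-minimizing orbits of rotation number $\omega$. It carries a unique invariant probability measure, with LEs $\pm\lambda$, $\lambda\ge0$.

**Theorem 2.** *Fix $\gamma,V_0,L>0$, $\alpha\ge0$, and an irrational $\omega\in(0,1)$ with bounded continued fraction. For all small $\varepsilon>0$, $M_\omega$ is a uniformly hyperbolic Cantor set, and*
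$$\lim_{\varepsilon\to0}\varepsilon\,Z(1/\lambda)=\frac{\pi^2}{12}.\tag6$$
*In particular $e^{-C/\varepsilon}\le\lambda\le e^{-c/\varepsilon}$. If $\omega$ is a periodic point of the Gauss map, then*
$$\lim_{\varepsilon\to0}\varepsilon\ln\frac1\lambda=\frac{\pi^2}{24\,S}\,\lambda^G.\tag7$$

The mean return time is of order $\sqrt\varepsilon$, so both limits also hold for the LE per unit physical time. Table 1 evaluates (7) for five of the periodic orbits considered in [1].

| $\omega$ | $\lambda^G$ | $D$ | $\zeta_D(-1)$ | $\lim\varepsilon\ln(1/\lambda)$ |
|---|---|---|---|---|
| $[\overline1]$ | 0.962 | 5 | 1/30 | $5\sqrt5\,\lambda^G/16\approx0.673$ |
| $[\overline{2,1}]$ | 1.317 | 12 | 1/6 | $\sqrt3\,\lambda^G/4\approx0.570$ |
| $[\overline{3,1}]$ | 1.567 | 21 | 1/3 | $\sqrt{21}\,\lambda^G/16\approx0.449$ |
| $[\overline2]$ | 1.763 | 8 | 1/12 | $\sqrt2\,\lambda^G/4\approx0.623$ |
| $[\overline3]$ | 2.390 | 13 | 1/6 | $\sqrt{13}\,\lambda^G/16\approx0.538$ |

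*Table 1. A larger limit means a less unstable motion.*

The proof uses only (H1) and (H2). Section 4.1 derives a balance identity for pairs of orbits. Section 4.2 shows that the singularity has an effective strength which grows as the scale decreases, and computes the scale $\delta_0$ at which it becomes appreciable. Section 4.3 shows that gaps open soon below $\delta_0$. Section 4.4 turns these gaps into a lower bound for $\lambda$.

### 4.1. A balance identity for two orbits

We use the following standard facts [17,10]. There is a strictly increasing, right-continuous *hull function* $u$, unique up to translation, with $u(t+1)=u(t)+1$. The orbits in $M_\omega$ are the sequences $x_j=u(t+j\omega)$ and their left limits in $t$. We normalize $u(0^-)\le0\le u(0)$. By symmetry, $u(-t)=-u(t^-)$.

Each minimizing orbit has a positive Jacobi field $\xi_j$, that is, a positive solution of the linearized equation. We take the Green field, the limit of normalized fields vanishing at time $-n\to-\infty$. Then $\ln(\xi_{j+1}/\xi_j)=s(t+j\omega)$ for a bounded measurable $s$, and $\lambda=|\int_0^1s|$.

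Write $\nabla x_j=x_{j+1}-x_j$. Second differences of an orbit are $O(\mu)$, and $|x_{j+n}-x_j-n\omega|\le1$. Taking $n\asymp\mu^{-1/2}$ gives the first bound in
$$|\nabla x_j-\omega|\le C\sqrt\mu,\qquad |u(t)-t|\le C\mu^{1/4}.\tag8$$
The second follows by iterating the first about $\mu^{-1/4}$ times and using monotonicity.

**Lemma 3.** *Let $b_j\asymp1$ and $\varphi_j>0$ satisfy $b_j\nabla\varphi_j-b_{j-1}\nabla\varphi_{j-1}\le C\mu\varphi_j$ for all $j\in\mathbb Z$. Then $\varphi_{j+1}/\varphi_j=1+O(\sqrt\mu)$.*

*Proof.* The numbers $r_j=b_j\nabla\varphi_j/\varphi_j>-b_j$ satisfy $r_j\le b_{j-1}r_{j-1}/(b_{j-1}+r_{j-1})+C\mu$. So they are bounded, and $r_j\le r_{j-1}-cr_{j-1}^2+C\mu$. If some $|r_j|$ exceeded a large multiple of $\sqrt\mu$, the sequence would be unbounded forward or backward. ∎

The lemma applies to positive Jacobi fields and to differences of ordered orbits.

A *chord* of width $\delta\le1$ is a pair of orbits $x^0<x^1$ in $M_\omega$ with phases $t$ and $t+\delta$. Put
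$$d_j=x^1_j-x^0_j,\qquad w^i_j=\nabla\ln(\xi^i_j/d_j),\qquad\beta_j=w^0_j+w^1_j .$$
Let $p^i_j$ be the momenta and $\sigma^i_j$ the slopes of the tangent vectors defined by $\xi^i$. With $b=-h_{12}$ and derivatives taken at $(x_j,x_{j+1})$, these slopes are $\sigma_j=-h_{11}+b\xi_{j+1}/\xi_j$ and $\sigma_{j+1}=h_{22}-b\xi_j/\xi_{j+1}$. Define
$$P^i_j=\sigma^i_jd_j^2-(p^1_j-p^0_j)d_j,\qquad B_j=P^0_j+P^1_j,\qquad a_j(r)=h(x^0_j+rd_j,\,x^0_{j+1}+rd_{j+1}).$$
Substitution gives two exact formulas:
$$\nabla P^i_j=a_j''(i)-a_j'(1)+a_j'(0)-2b^id_jd_{j+1}(\cosh w^i_j-1),\tag9$$
$$P^i_j=b^id_jd_{j+1}(e^{w^i_j}-1)+(b^i-\bar b)\,d_j\nabla d_j-(m^i-\bar m)\,d_j^2 .\tag{10}$$
Here $m=h_{11}+h_{12}=\mu\,\partial f_1$, the index $i$ means evaluation at $r=i$, and a bar is the mean over $0\le r\le1$.

Add the two equations (9) and use $a''(0)+a''(1)-2a'(1)+2a'(0)=\int_0^1r(1-r)\,da'''$. By (H2) and Lemma 3,
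$$\nabla B_j=\kappa_j-\ell_j,\tag{11}$$
where the *loss* $\ell_j$ and the *kick* $\kappa_j$ are, up to factors $1+O(\sqrt\mu)$,
$$\ell_j=d_j^2\big((w^0_j)^2+(w^1_j)^2\big)+\frac{\mu d_j^4}6,\qquad\kappa_j=\frac{k_j+k_{j+1}}2 .$$
Here $k_j=\mu d_j(n-x^0_j)(x^1_j-n)$ if an integer $n$ lies between $x^0_j$ and $x^1_j$, and $k_j=0$ otherwise. Integrating (11) over the phase gives $\int\ell=\int\kappa$.

In (10) we have $b^i-\bar b=O(\sqrt\mu\,d)$ and $m^i-\bar m=O(\mu d)$. By the trapezoidal rule, each of their sums over $i$ is $O(\mu d^2+\kappa/d^2)$. Hence
$$P^i=(1+O(\sqrt\mu))\,d^2w^i+O(\mu d^3),\qquad d^2\beta=(1+O(\sqrt\mu))\,B+O(\ell+\kappa).\tag{12}$$
It follows that $|P^i_j|,|P^i_{j+1}|\le Cd_j\sqrt{\ell_j}$.

For a time interval $I$ let $\tau(I)=\sum_Id_j^{-2}$.

**Lemma 4.** *For $I=[j_1,j_2)$,*
$$B_{j_2}\le\frac C{\tau(I)}+\sum_I\kappa,\qquad B_{j_1}\ge-\frac C{\tau(I)}-\sum_I\kappa .$$
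*Consequently, for consecutive intervals $I_1,I_2,I_3$,*
$$\sum_{I_2}\ell\le\frac C{\tau(I_1)}+\frac C{\tau(I_3)}+\sum_{I_1\cup I_2\cup I_3}\kappa .\tag{13}$$

*Proof.* The sequence $\tilde B_j=B_j-\sum_{j_1\le i<j}\kappa_i$ decreases. If $\tilde B_{j_2}>0$, then $\tilde B_j-\tilde B_{j+1}=\ell_j\ge c\tilde B_j\tilde B_{j+1}/d_j^2$ on $I$, so $1/\tilde B_{j_2}\ge c\tau(I)$. The second bound follows by reversing time, and (13) follows from (11). ∎

Write $d(t,t')=u(t')-u(t)$ and define
$$J(\delta)=\mu\Big(\frac{d(-\delta/2,\delta/2)}\delta\Big)^3,\qquad\Theta(\delta)=\int_0^1\frac{\delta^2\,dt}{d(t,t+\delta)^2}\ge1 .$$
The number $J(\delta)$ is the effective strength of the singularity at scale $\delta$. For a chord of width $\delta$ we have $k_j\le CJ(2\delta)\delta^3$, and the times with $k_j\ne0$ are at least $c/\delta$ apart. Since $\int\kappa=\int\ell\ge c\mu\delta^4$, we get $J\ge c\mu$. Moreover
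$$\frac{c|I|^3}{(1+|I|\delta)^2}\le\tau(I)\le C\,\Theta(\delta/2)\frac{1+|I|\delta}{\delta^3},\qquad\max_Id^{-2}\le C\Big(\sqrt\mu+\frac1{|I|}\Big)\tau(I).\tag{14}$$
The first inequality follows from Hölder's inequality and (2). For the second, average $d(t,t+\delta)^{-2}\le d(t+r,t+r+\delta/2)^{-2}$ over $0\le r\le\delta/2$ and use (2). The third follows from Lemma 3.

### 4.2. Growth of the effective strength

Put $\eta=1/\ln(1/\mu)$ and $\delta_1=\mu^{1/8}$. By (8), $J\sim\mu$ and $\Theta\sim1$ on $[\delta_1/2,1]$. Let $\delta_*$ be the infimum of those $\delta$ for which $J\le\eta$ and $\Theta\le2$ on $[\delta,1]$. Call $\delta$ *regular* if $\delta_*<\delta\le\delta_1$.

In this subsection $A$ is arbitrary but fixed. A *$\delta$-chord* has width in $[\delta/A,A\delta]$. Sums without limits, including $\tau$, run over $0\le j<n$ with $n\le A/\delta$. Constants in $O(\cdot)$ may depend on $A$, while $c,C$ do not. The symbol $o(\cdot)$ refers to $\mu\to0$, uniformly in the phase and in $\delta$. We abbreviate $J=J(\delta)$ and $\Theta=\Theta(\delta)$.

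**Lemma 5.** *Let $\delta$ be regular. On two intervals of lengths $r,r'\in[\delta/A,A\delta]$ within distance $A\delta$, the increments of $u$ have ratio $r/r'+o(1)$. For a $\delta$-chord of width $r$,*
$$\tau=r^{-2}\big(n\Theta+o(1/\delta)\big),\qquad B=O(\sqrt J\delta^3),\qquad\sum(\kappa+\ell)=O(J\delta^3).$$

*Proof.* First let $2\delta\le r\le A\delta$. By (14), $\tau=O(\delta^{-3})$. By (13), with outer intervals of length $\eta^{-1/2}/\delta$, we have $\sum\ell=O(\sqrt\eta\,\delta^3)$. Therefore $\sum|w^0|\le C(\tau\sum\ell)^{1/2}=o(1)$.

So the ratio $d(t,t+r)/d(t,t+2\delta)$ changes only by a factor $1+o(1)$ under $t\mapsto t+j\omega$, $j\le R/\delta$, for any fixed $R$. Sum its numerator and denominator over these $j$, using (2), and let $R$ be large. The ratio is then seen to be $r/(2\delta)+o(1)$. Taking differences proves the first assertion.

In particular, $J$ and $\Theta$ change by a factor $1+o(1)$ on $[\delta/A,A\delta]$. The formula for $\tau$ follows from (3). We also get $\sum\kappa=O(J\delta^3)$. Lemma 4 with $|I|\asymp J^{-1/2}/\delta$ gives the bound for $B$, and so $\sum\ell=O(\sqrt J\delta^3)$.

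To improve the last bound, let $s^i=\nabla\ln\xi^i$ and put
$$\Gamma=\frac{e^{s^1}-e^{s^0}}{d_j},\qquad\tilde\beta=e^{s^0}+e^{s^1}-\frac{2d_{j+1}}{d_j}.$$
By (12) and $\ell+\kappa=O(\mu d^2)$,
$$\ell=(1+o(1))\,d^4\Big(\frac{\Gamma^2}2+\frac\mu6\Big)+O(d^2\tilde\beta^2),\qquad d^2\tilde\beta^2=O\Big(\frac{B^2}{d^2}+\mu\ell+\mu\kappa\Big).$$
For three ordered orbits, with double indices labelling the chords, we have the identity
$$d^{01}d^{12}(\Gamma^{12}-\Gamma^{01})=d^{02}\tilde\beta^{02}-d^{01}\tilde\beta^{01}-d^{12}\tilde\beta^{12}.$$
Apply it twice to two chords of equal width whose phase intervals are separated by a distance between $\delta$ and $O(\delta)$. Their losses $\ell,\hat\ell$ satisfy
$$\Big(\sum\ell\Big)^{1/2}=(1+o(1))\Big(\sum\hat\ell\Big)^{1/2}+O\big(\delta^{-3/2}\sup|B|\big)+o\big(\sqrt{J\delta^3}\big),\tag{15}$$
where the supremum is over the chords involved. Square, average over the position of the second chord by (3), and use $\int\ell=\int\kappa=O(J\delta^4)$. ∎

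We next measure how far $u$ is from being affine. Define
$$Y(t)=\ln\frac{d(t+\delta,t+2\delta)}{d(t,t+\delta)},\qquad y(\delta)=\sup|Y|,\qquad z(\delta)=\sup_{t,\ 0\le r\le\delta}\Big|\frac{d(t,t+r)}{d(t,t+\delta)}-\frac r\delta\Big| .$$
By Lemma 5 and monotonicity, the supremum $y_0$ of $y+z$ over regular scales is $o(1)$. The four phases $t+i\delta$, $0\le i\le3$, have the logarithmic cross-ratio
$$X(t)=\ln\frac{4d^{01}d^{23}}{d^{02}d^{13}}=\frac{Y(t+\delta)-Y(t)}2+O(y^2).\tag{16}$$
Thus $\int X=O(y^2)$. Along an orbit, $\nabla X=\frac12(\beta^{02}+\beta^{13}-\beta^{01}-\beta^{23})$. Put $d=d^{01}$ and
$$\mathcal B=\tfrac18(B^{02}+B^{13})-\tfrac12(B^{01}+B^{23}).$$
Then (12), (14) and Lemma 5 give
$$X(t+n\omega)-X(t)=\sum\frac{\mathcal B_j}{d_j^2}+O\big((y+\sqrt\mu)\,\delta^{-3}\sup|B|\big)+o(J).\tag{17}$$

If $A$ is a power of 2 and $|r|\le\delta/A$, then
$$|X(t+r)-X(t)|\le\frac CA\Big(z(\delta/A)+\sum_{1\le2^i\le A}y(\delta/2^i)\Big).\tag{18}$$
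Indeed, for $r>0$ the shift changes $d(t,t+\delta)$ by $d(t+\delta,t+\delta+r)-d(t,t+r)$. Compare each term with the increment over length $\delta/A$ from the same point, using $z$. Then compare these two increments by successive halving, using $y$.

We shall twice use the following observation. Choose $q\asymp A/\delta$ such that $q\omega$ is within $\delta/A$ of an integer and the points $j\omega$, $0\le j\le q$, are $\delta/A$-dense.

**(P)** *Suppose a periodic function satisfies $|F(t+r)-F(t)|\le e$ for $|r|\le\delta/A$. Suppose also that $|F(j\omega)-F(0)-a\tau_j|\le e$ for $0\le j\le q$, where $a$ is constant and $0=\tau_0\le\tau_1\le\cdots$. Then $|F-F(0)|\le4e$.*

To see this, take $j=q$ to get $|a\tau_q|\le2e$. Hence $|a\tau_j|\le2e$ for all $j\le q$, and density finishes the argument.

**Lemma 6.** *There is $\theta>0$ such that, at regular scales,*
$$y+z\le C\Omega,\qquad\Omega(\delta)=J(\delta)+y_0\big((\delta_*/\delta)^\theta+(\delta/\delta_1)^\theta\big).$$

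*Proof.* By (11), $\mathcal B_j=\mathcal B_0+O(J\delta^3)$ for $j\le q$. So (17), (18) and (P) bound $\sup|X|$ by a constant times the right side of (18), plus $O(J)+o(y)$.

At scale $2\delta$ the function $Y$ becomes $\frac12(Y(t)+2Y(t+\delta)+Y(t+2\delta))+O(y^2)$. With (16) this gives
$$y(\delta)\le\big(\tfrac12+o(1)\big)y(2\delta)+\frac CA\Big(z(\delta/A)+\sum_{1\le2^i\le A}y(\delta/2^i)\Big)+O(J).$$
Bisection gives $z(\delta)\le(\frac12+o(1))z(\delta/2)+y(\delta/2)$.

Choose $\theta$ with $A^\theta\le1.1$. Then $\Omega\le1.2\,\Omega(\delta)$ on $[\delta/A,2\delta]$. Let $M_y,M_z$ be the suprema of $y/\Omega$ and $z/\Omega$ over regular scales. They are finite because $J\ge c\mu$. Both ratios are at most $1.1$ when $\delta\le A\delta_*$ or $\delta\ge\delta_1/2$. Therefore
$$M_z\le2+0.7M_z+1.2M_y,\qquad M_y\le O(1)+0.7M_y+\frac{C\ln A}A(M_y+M_z).$$
Fixing $A$ large proves the lemma. ∎

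Let $M=1+2/\theta$, $\delta_0=\mu^{-M}\delta_*$ and $\delta_2=\mu^M$. Call $\delta>0$ *inner* if $\delta_0\le\delta\le\delta_2$. At inner scales, and within fixed factors of them, $y+z\le CJ$.

**Lemma 7.** *If $\delta$ is inner, a $\delta$-chord of width $r$ satisfies*
$$\sum_{0\le j<1/\delta}w^i_j=o(\sqrt J),\qquad B=o(\sqrt J\delta^3),\qquad\sum\ell=\frac{nJr^4}6+o(J\delta^3).$$

*Proof.* Compare the chord with the chord of width $\delta/R$ that shares its end $x^i$, for a large fixed $R$. Over $\lceil1/\delta\rceil$ steps, Lemma 5 at scale $\delta/R$ gives the thin chord $\sum\ell\le CJ(\delta/R)^3$ and $\tau\le CR^2\delta^{-3}$. So it has $\sum|w^i|\le C\sqrt{J/R}$. The ratio of the two $d$'s is constant up to $O(J)$, since $z=O(J)$. Letting $R$ grow proves the first assertion.

Over these steps we thus have $\sum\beta=o(\sqrt J)$, while $B_j=B_0+O(J\delta^3)$. By (12) and (14), $B_0=o(\sqrt J\delta^3)$.

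By Lemma 5 and $u(0^-)\le0\le u(0)$, a nonzero $k_j$ equals $JK_r(t+j\omega)+o(J\delta^3)$. Here $K_r$ is periodic, equals $r|t|(t+r)$ on $[-r,0]$, and vanishes on the rest of the period. Hence $\int\ell=\int\kappa\sim Jr^4/6$. The last assertion now follows from (15) and (3), with $R$ large. ∎

**Lemma 8.** *There is a function $N(\delta)=Z(1/\delta)/(8\pi^2)+O(1)$ such that, at inner scales,*
$$\frac1{J(3\delta)}-\frac1{J(\delta)}=3\,\Theta(\delta)\big(N(\delta)-N(3\delta)\big)+o(1).\tag{19}$$

*Proof.* Define
$$u_1(t)=\sum_{k\ge1}\frac{\sin2\pi kt}{16\pi^3k^3\sin^2\pi k\omega},\qquad N(\delta)=\frac{2u_1(\delta/2)}\delta,$$
$$X_1(t)=\frac{u_1(t+3\delta)-3u_1(t+2\delta)+3u_1(t+\delta)-u_1(t)}{2\delta}.$$
Sum over dyadic ranges of $k$, using (4). This gives the stated form of $N$, the bound $|X_1|\le C$, and $|X_1(t+r)-X_1(t)|\le C\ln A/A$ for $|r|\le\delta/A$.

Let $\Delta F(t)=F(t+\omega)-2F(t)+F(t-\omega)$ and $\psi=\Delta u_1$. The Fourier series shows that $\psi'''$ is the periodic unit Dirac mass minus 1. Hence
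$$K_r(t)-\frac{r^4}6=r^2\big(\psi'(t)+\psi'(t+r)\big)-2r\big(\psi(t+r)-\psi(t)\big).$$
Combine these expressions for the four chords with the coefficients that define $\mathcal B$. The $\psi'$ terms cancel, and the result is $\delta^2\Delta X_1$. In particular $\sum|\Delta X_1|=O(\delta)$ along an orbit. Since $X_1$ is bounded, also $\nabla X_1=O(\delta)$.

Now sum (11), using Lemma 7 and the form of $k_j$ found in its proof. For $j\le q$,
$$\mathcal B_j=\text{const}+J\delta^2\,\nabla X_1(t+j\omega)+o(J\delta^3),$$
except at $O(1)$ kick times, where the error is $O(J\delta^3)$. By (14) these exceptional times contribute $o(J)$ to (17). Summation by parts, with the formula for $\tau$ in Lemma 5, gives
$$\sum\frac{\delta^2}{d_j^2}\nabla X_1=\Theta\sum\nabla X_1+o(1).$$
So (P) applies to $X-J\Theta X_1$, with $e=CJ\ln A/A+o(J)$. This function has mean $O(J^2)$, and $A$ is arbitrary. Therefore $X=J\Theta X_1+o(J)$.

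Finally, (16) gives $J(3\delta)/J(\delta)=1+2X(-3\delta/2)+O(J^2)$, and $2X_1(-3\delta/2)=3(N(3\delta)-N(\delta))$. ∎

**Proposition 9.** *We have $0<\delta_0\le\delta_2$ and*
$$J(\delta_0)\asymp\eta,\qquad\int_0^1d(t,t+\delta_0)^4dt\le2\delta_0^4,\qquad\mu Z(1/\delta_0)\to\frac{8\pi^2}3,\qquad\lambda\le\delta_0 .$$

*Proof.* Recall that $\Theta\ge1$ varies slowly. By (19) and (4), dividing an inner scale by a suitable fixed power of 3 lowers $1/J$ by at least 1, as long as the scales stay inner. Since $1/J\ge1/\eta$, we get $\delta_*>0$, and $\sum J^2\le C\eta$ over dyadic inner scales.

There are $O(1/\eta)$ other dyadic regular scales, each with $J\le\eta$. By Lemma 6, $\sum y^2=o(1)$ along any dyadic sequence of regular scales. For $p=-2$ and $p=4$, passing from $2\delta$ to $\delta$ multiplies $\int(d(t,t+\delta)/\delta)^pdt$ by at most $1+Cy(\delta)^2$. So both moments are $1+o(1)$ at regular scales.

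In particular $\Theta=1+o(1)$. The definition of $\delta_*$ and slow variation now force $J(2\delta_*)\sim\eta$.

Halving the scale changes $\ln J$ by at most $C\Omega$. So $J$ changes by a bounded factor over any $O(1/\eta)$ halvings. Since $\mu=o(\eta)$, this proves $\delta_0\le\delta_2$ and $J(\delta_0)\asymp\eta$. It also shows that $J=O(\mu)$ on $[\delta_2,\delta_1]$. Hence $\sum\Omega=o(1)$ there, and $J(\delta_2)\sim\mu$. Summing (19) gives
$$\frac{1+o(1)}\mu=\frac3{8\pi^2}Z(1/\delta_0)+o\big(\ln(1/\delta_0)\big).$$
As $Z(K)\asymp\ln K$, the limit follows.

For chords of width $\delta_0$, $\nabla\ln d$ has mean zero. Hence
$$\lambda=\Big|\int w^0\Big|\le C\Big(\int\ell\int d^{-2}\Big)^{1/2}\le C\sqrt\eta\,\delta_0 .\qquad∎$$

### 4.3. Opening of the gaps

Below $\delta_*$ we have no perturbative control. What replaces it is that thinner chords inherit the loss present at scale $\delta_0$.

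**Lemma 10.** *For a chord of width at most $\delta_0$ and a time interval with $|I|\ge1/\delta_0$,*
$$\sum_I\ell\ge c\,\eta\,|I|\Big(\frac1{|I|}\sum_Id_j\Big)^4.$$

*Proof.* By Jensen's inequality it suffices to treat $|I|=\lceil1/\delta_0\rceil$. Write $\delta=\delta_0$ and $J=J(\delta_0)$. Hats refer to the chord of width $\delta$ with the same lower orbit. Let $\rho_j=d_j/\hat d_j\le1$ and $\rho_*=\max_I\rho_j$. Since $\sum_I\hat d\le C$, it is enough to exclude
$$\sum\ell\le\nu J\delta^3\rho_*^4$$
for a small constant $\nu>0$. Assume this inequality.

We have $\nabla\ln\rho=\hat w^0-w^0$. On any subinterval where $\rho\ge\rho_*/2$, the Cauchy–Schwarz inequality gives $\sum|\nabla\ln\rho|\le C\sqrt J$. So $\rho\sim\rho_*$ on all of $I$, and
$$\sum\hat d^{\,2}(\nabla\ln\rho)^2\le CJ\delta^3.\tag{20}$$

By (9), $\nabla P^0_j=-\frac12a_j'''(0^+)+O(\ell_j)$. There is an additional error $O(\mu d_j^3)$ at the $O(1)$ kick times of the wide chord, and at these times $\mu\hat d_j^3\le CJ\delta^3$. Both chords evaluate the same cubic form at $r=0^+$, so by Lemma 3
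$$\rho_j^{-3}a_j'''(0^+)-\hat a_j'''(0^+)=O\big(\mu\hat d_j^3|\nabla\ln\rho_j|\big).$$
Also $|P^0_{j+1}\nabla\rho_j^{-3}|\le C\rho_*^{-2}\sqrt{\ell_j}\,\hat d_j|\nabla\ln\rho_j|$. By (20), $\mu\hat d^4\le C\hat\ell$ and the Cauchy–Schwarz inequality, the total variation of $\hat P^0-\rho^{-3}P^0$ on $I$ is $O(J\delta^3)$.

Divide by $\hat d_j$ and use (12). For some constant $a$,
$$\hat d_j\hat w^0_j=\frac a{\hat d_j}+e_j,\qquad\sum e_j^2\le(C\nu+o(1))J\delta^3 .$$
Divide again by $\hat d_j$ and sum. Since $\sum\hat w^0=o(\sqrt J)$ by Lemma 7, we get $a^2\hat\tau\le(C\nu+o(1))J\delta^3$. Thus $\sum(\hat d\hat w^0)^2\le(C\nu+o(1))J\delta^3$.

Lemma 7 and (12) give $\sum(\hat d\hat\beta)^2=o(J\delta^3)$. Proposition 9, Lemma 5 and (3) give $\mu\sum\hat d^4=O(\mu\delta^3)=o(J\delta^3)$. Altogether $\sum\hat\ell\le(C\nu+o(1))J\delta^3$. For small $\nu$ this contradicts $\sum\hat\ell\sim J\delta^3/6$. ∎

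Let $g_j$ be the jump of $u$ at $j\omega$, and fix
$$n=3\big\lceil\delta_0^{-1}\exp(\eta^{-25})\big\rceil .$$

**Proposition 11.** $\sum_{|j|\le2n}g_j>\frac12$.

*Proof.* Suppose not.

*Step 1: $\Theta$ stays bounded.* The points $j\omega$, $|j|\le n$, cut the circle into $2n+1$ open arcs. Each arc defines a chord by taking limits from inside, and this chord has no kicks for $-n\le j<n$. At each such time the $d_j$ of all the arcs sum to at least $\frac12$.

Split $[-n,n)$ into thirds $I_1,I_2,I_3$. For some arc the mean of $d_j$ on $I_2$ is at least $c/n$. Lemma 10 and (13) give $\tau(I)\le Cn^3/\eta$ for $I=I_1$ or $I=I_3$.

The translates of this arc by $j\omega$, $j\in I$, have bounded overlap. An interval $(t,t+\delta)$ with $\delta\ge C/n$ contains at least $cn\delta$ of them. By Hölder's inequality, $d(t,t+\delta)^{-2}\le C(n\delta)^{-3}\sum d_j^{-2}$, summed over those translates. Integrating in $t$,
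$$\Theta(\delta)\le C/\eta\qquad(C/n\le\delta\le1).\tag{21}$$

*Step 2: $u$ is almost affine somewhere.* Let $N=\lceil\eta^{-8}\rceil$, and consider the scales $\delta_0N^{-i}$ with $1\le i\le3N^3\ln(1/\eta)$. They are all much larger than $N/n$. By (21), one of them, $\Lambda$, satisfies $\Theta(\Lambda/N)\le(1+N^{-3})\Theta(\Lambda)$.

Hence there is an interval $U$ of length $\Lambda$ with the following property. If $a_1,\dots,a_N$ are the increments of $u$ on its $N$ equal parts, normalized to have mean 1, then
$$\sum_i\big(a_i^{-2}-1+2(a_i-1)\big)\le N^{-2}.$$
Each term is nonnegative, so $|a_i-1|\le C/N$. A subinterval of $U$ of length $r$ therefore carries a fraction $r/\Lambda+O(1/N)$ of the increment of $u$ on $U$.

*Step 3: contradiction with Lemma 10.* Choose $\delta=\{q\omega\}\asymp\Lambda/A$ with $q\asymp1/\delta$, where $A$ is a large constant. Put $\delta'=\eta^4\delta$ and fix a phase $t$.

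The chord $(t,t+\delta')$ has three consecutive kick-free time intervals of length $c/\delta'$. On the middle one, (13), (14) and (21) give $\sum|w^0|\le C\eta^{-1/2}$. So this interval contains a block of length $q+\lceil1/\delta\rceil$ on which
$$\ln\frac{\xi_j}{d(t+j\omega,\,t+j\omega+\delta')}=\text{const}+O(\eta^{7/2}),\tag{22}$$
where $\xi$ is the Green field of phase $t$.

Now consider the chord $(t,t+\delta)$. Its Jacobi fields are $\xi_j$ and $\xi_{j+q}$, so $\beta_j=\nabla\ln(\xi_j\xi_{j+q}/d_j^2)$. Among the first $1/\delta$ times of the block, choose five consecutive kick-free intervals $I_1,\dots,I_5$ of length $c/\delta$. By (13), the loss on $I_2\cup I_3\cup I_4$ is $O(\delta^3)$.

Call $j$ a *return* if $t+j\omega$ lies in the left half of $U$ modulo 1. By (22) and Step 2, the sum of $\beta$ between any two returns in these intervals is $O(\eta^{7/2})$. For large $A$, the first and last thirds of $I_2$ contain returns $j_1$ and $j_2$. As $B$ decreases, (12) and (14) give
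$$B_{j_2}\le C(\eta^{7/2}+\sqrt\mu)\,\delta^3 .$$
The same argument gives the opposite bound at a return in $I_4$. Hence $\sum_{I_3}\ell\le C\eta^{7/2}\delta^3$.

On the other hand, the mean of $d$ on $I_3$ is at least $(|I_3|/\tau(I_3))^{1/2}\ge c\sqrt\eta\,\delta$, by (14) and (21). Lemma 10 gives $\sum_{I_3}\ell\ge c\eta^3\delta^3$, a contradiction. ∎

In particular $u$ is discontinuous, so $M_\omega$ is a Cantor set.

### 4.4. From gaps to hyperbolicity

Let $x^-<x^+$ be the two orbits of phase 0, so that $x^+_j-x^-_j=g_j$ and $\sum g_j\le1$. For $x^-\le x\le x^+$ put
$$W(x)=\sum_j\big(h(x_j,x_{j+1})-h(x^-_j,x^-_{j+1})\big).$$
Then $W\ge0$ and $W(x^\pm)=0$. The *Peierls barrier* $\Pi(a)$ at a point of this gap is the minimum of $W$ subject to $x_0=a$.

We use the following results of Mather [18]. The barrier is continuous in $a$. It vanishes exactly on the minimizing orbits of rotation number $\omega$. It is the limit, along the convergents $p/q$, of the barriers $\Pi_{p/q}(a)$, defined as the least $(p,q)$-periodic action with $x_0=a$ minus the least such action without constraint.

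**Lemma 12.** *For some $F\asymp\mu n^{-3}$ there is an increasing hull function $u_+$, normalized like $u$, whose sequences $x_j=u_+(t+j\omega)$ solve*
$$h_2(x_{j-1},x_j)+h_1(x_j,x_{j+1})=F\tag{23}$$
*and have positive Jacobi fields.*

*Proof.* With $x_0=0$ fixed, the minimization of $W$ splits into two half-line problems, exchanged by $x_j\mapsto-x_{-j}$. So there is an odd minimizer $x^*$. It is an orbit. Indeed, the orbit equation holds at $j\ne0$ because the constraints $x^\pm$ are themselves orbits, and at $j=0$ by symmetry.

Let $d=x^+-x^*$ and $a(r)=W(x^*+rd)$. Then $a(0)=\Pi(0)$ and $a(1)=a'(0)=a'(1)=0$. Each pair of consecutive coordinates stays in one cell, so (H2) and Lemma 3 give $a''''\le-\frac\mu2\sum d_j^4$. By Hermite interpolation,
$$0\le a(\tfrac12)\le\frac{\Pi(0)}2-\frac\mu{768}\sum d_j^4 .$$
Since $g_j=d_j+d_{-j}$, Proposition 11 gives $\Pi(0)\ge c\mu n^{-3}$. Choose $F\asymp\mu n^{-3}$ with $8F\le\Pi(0)$.

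Next we claim that adding a smooth periodic potential $\Psi(x)$ to $h$ changes the barrier by at most $\int_0^1|\Psi'|$. For $h+r\Psi$, the number $\Pi_{p/q}(a)$ is Lipschitz in $r$. For almost every $r$ its derivative is $\sum_{j<q}(\Psi(\tilde x_j)-\Psi(x_j))$, where $\tilde x$ is any constrained minimizer and $x$ is any unconstrained one. We can choose $\tilde x$ between $x$ and the next periodic minimizer. The intervals $(x_j,\tilde x_j)$ are then disjoint modulo 1, so the derivative is at most $\int|\Psi'|$ in modulus. Integrating in $r$ and letting $p/q\to\omega$ proves the claim.

Take an open interval around 0 on which $\Pi>4F$. Choose $\Psi$ with $\Psi'=-F$ outside this interval modulo 1, and $\int|\Psi'|\le2F$. The barrier of $h+\Psi$ is positive on the interval, so its minimizing orbits of rotation number $\omega$ avoid it. Their hull function is $u_+$. ∎

Put $u_-(t)=-u_+(-t)$, which solves (23) with $-F$. The bounds (8) hold for $u_\pm$ with the same proof. By the normalization, for almost every $t$ the three pairs of values of $u_-,u,u_+$ at $(t,t+\omega)$ lie in one cell.

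**Lemma 13.** $u_-<u<u_+$ *almost everywhere.*

*Proof.* Let $w=u-u_+$ and $\varphi=\max(w,0)$. Evaluating every function at the pair $(t,t+\omega)$, set
$$H_r=\int_0^1h''(u_++rw)[\varphi,\varphi]\,dt .$$
Subtract the two orbit equations and integrate against $\varphi$. Since $h_{12}<0$, we get $\int_0^1H_r\,dr\le-F\int\varphi$. The positive Jacobi fields give $H_0\ge0$ and $H_1=\int\nu$, where
$$\nu=b\,\big(e^{s/2}\varphi(t)-e^{-s/2}\varphi(t+\omega)\big)^2 .$$

We claim that $h^{(4)}[w,w,\varphi,\varphi]\le C\mu\nu$. Note that $|\nabla w|\le C\sqrt\mu$. If a component of $\varphi$ vanishes, then $\nu\asymp|\varphi|^2$ and the claim is immediate. Otherwise $\varphi=w$, and (H2) bounds the left side by $-\mu w^4/4+C(\nabla w)^4$. Now $|\nabla w|\le C\sqrt\mu\,w+C\sqrt\nu$ and $\nu\le C\mu$, which proves the claim.

Thus $\partial_r^2H_r\le C\mu H_1$, and the trapezoidal rule gives $\int_0^1H_r\,dr\ge(\frac12-C\mu)H_1\ge0$. Hence $\varphi=0$ almost everywhere. Equality $u=u_+$ is excluded by (23) and $h_{12}<0$. The other inequality follows by symmetry. ∎

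**Proposition 14.** *Along every orbit in $M_\omega$, for all $\xi\in\ell^2(\mathbb Z)$,*
$$\sum_jh''(x_j,x_{j+1})\big[(\xi_j,\xi_{j+1}),(\xi_j,\xi_{j+1})\big]\ge c\,\mu n^{-2}\sum_j\xi_j^2 .\tag{24}$$

*Proof.* By continuity it suffices to treat almost every phase. At each site put
$$d_-=u-u_-,\quad d_+=u_+-u,\quad D=d_-+d_+,\quad\theta=\frac{d_+}D,\quad\vartheta=\theta(1-\theta),\quad\varphi=\vartheta D .$$
Here $D=O(\mu^{1/4})$, and Lemma 3 applies to $d_\pm$. For a quantity defined on the three configurations, let $\mathcal I$ denote the slope, at the middle point, of its quadratic interpolant in the coordinate of that site.

Fix two consecutive sites and mark the second by primes. Then $e=(\theta'-\theta)/\vartheta=O(\sqrt\mu)$. The parabola
$$\zeta(r)=\big(x+Dr,\ x'+D'r+D'e\,r(r+1-2\theta)\big)$$
passes through the three pairs at $r=\theta-1,\,0,\,\theta$. Both coordinates are monotone in this range, so the parabola stays in their cell. The interpolation error formula reads
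$$\frac{d}{dr}(h_1\circ\zeta)(0)=D\,\mathcal Ih_1-\vartheta R_1,$$
where $R_1$ is one sixth of a value of the third derivative of $h_1\circ\zeta$. Since $1+e(1-2\theta)=\vartheta'/\vartheta+\vartheta e^2$, this becomes
$$h_{11}=\mathcal Ih_1+b\frac{\varphi'}\varphi+\alpha_1,\qquad\alpha_1=\vartheta\Big(b\frac{D'}De^2-\frac{R_1}D\Big).$$
Exchanging the two sites gives $h_{22}=\mathcal I'h_2+b\varphi/\varphi'+\alpha_2$, with a corresponding remainder $R_2$.

Along either parabola, $dv/dr=D'-D+O(D|e|)$ and $d^2v/dr^2=2De(1+O(\sqrt\mu))$. Since $h_1=-h_0'+\mu f_1$ and $h_2=h_0'+\mu f_2$,
$$R_i=(-1)^ih_0'''(\omega)(D'-D)De+\frac\mu6D^3\,\partial^3f_i(x,x')+o(\mu D^3+De^2).$$
The first terms cancel in $R_1+R_2$. By (H2),
$$\alpha_1+\alpha_2\ge c\,\vartheta(e^2+\mu D^2),\qquad|\alpha_i|\le C\vartheta(e^2+\mu D^2)=O(\mu).$$

The corresponding term of (24) equals
$$(\mathcal Ih_1)\xi^2+(\mathcal I'h_2)\xi'^2+b\frac\varphi{\varphi'}\Big(\xi'-\frac{\varphi'}\varphi\xi\Big)^2+\alpha_1\xi^2+\alpha_2\xi'^2 .$$
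We have $\varphi'/\varphi=1+o(1)$ and $\alpha_2=O(\mu)$. The square therefore absorbs the error made in replacing $\xi'$ by $\varphi'\xi/\varphi$ in the last term. So the last three terms sum to at least $c\mu\vartheta D^2\xi^2\ge c\mu\varphi^2\xi^2$.

By (23), the two $\mathcal I$ terms belonging to one site add up to
$$F\Big(\frac\theta{d_-}+\frac{1-\theta}{d_+}\Big)\ge\frac F{2\varphi}.$$
Finally, $F/(2\varphi)+c\mu\varphi^2\ge c\mu^{1/3}F^{2/3}\ge c\mu n^{-2}$. ∎

*Proof of Theorem 2.* By (24), the Hessian $\mathcal H$ of the action has a uniformly bounded inverse on $M_\omega$. This is equivalent to uniform hyperbolicity [19].

Conjugating $\mathcal H$ by the weight $e^{aj}$ changes its symmetric part by $O(a^2)$. So the columns of $\mathcal H^{-1}$ decay at rate at least $c\sqrt\mu/n$, by the Combes–Thomas argument. On a half-line each column is a nonzero Jacobi field. Together with Proposition 9, this gives
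$$c\sqrt\mu\,\exp(-\eta^{-25})\,\delta_0\le\lambda\le\delta_0 .$$
By (4), $Z(1/\lambda)-Z(1/\delta_0)=O(\ln^{25}(1/\mu))=o(1/\mu)$. Hence $\mu Z(1/\lambda)\to8\pi^2/3$. With $\mu=32\varepsilon$ this is (6), and (7) follows from (5). ∎

## 5. Conclusions

The periodic orbits of the Gauss map, although of Lebesgue measure zero, do determine Lyapunov exponents of the two-particle Yukawa system. The relation is (7): the Gauss exponent enters the logarithm of the physical exponent, divided by the arithmetic factor $S$. This factor cannot be dropped. In Table 1, $[\overline2]$ has a larger Gauss exponent than $[\overline{2,1}]$ but gives the less unstable motion.

The mass ratio enters the limit only through $\omega^2=e_1/(\gamma e_2)$. For equally shared energy, the relevant Gauss orbit is that of $\gamma^{-1/2}$, with the particles labelled so that $\gamma>1$. The strength and range of the interaction enter only through (1). The same proof applies to any smooth interaction with $V'(L)<0<V''(L)$.

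The theorem concerns individual Aubry–Mather sets at low energy. It does not determine the phase-space average of the LE computed in [1], and we have not proved that this average is positive.
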